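\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\FF}{\boldsymbol{F}}
\newcommand{\rr}{\boldsymbol{\rho}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
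\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title{A short proof of local well-posedness for the multiphasic formulation of Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a simpler proof of the abstract local well-posedness theorem of Baradat, Ertzbischoff and Han-Kwan for systems of pressureless Euler equations coupled through a force. When the force is given, a single phase is obtained from a formula involving only compositions and time integrals, and it obeys the same Sobolev bounds as the datum plus the primitive of the force. The coupled system is then solved like an ordinary differential equation. No Sobolev theory of linear transport equations, no commutator estimate and no high-order energy estimate is needed.

The theorem is proved in its original generality, with one necessary correction: an example shows that its blow-up alternative is false without a proviso on the range of validity of the assumptions.
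\end{abstract}

\section{Introduction}

We first recall the problem and the known proof (Section~\ref{sec:motiv}). We then describe the present argument and its sources (Section~\ref{sec:overview}).

\subsection{Motivations and framework}\label{sec:motiv}

A solution of a Vlasov equation that is only a measure in velocity can be sought as a superposition $\int_I\rho^\alpha\otimes\delta_{v^\alpha}\dd\mu(\alpha)$ of monokinetic profiles, called phases. This point of view goes back to Zakharov \cite{Zak80}, and Grenier \cite{Gre96} used it with analytic data. The velocities of the phases solve
\begin{equation}\label{eq:sys}
\partial_t v^\alpha+(v^\alpha\cdot\nabla)v^\alpha=F^\alpha[\vv,X],\qquad v^\alpha|_{t=0}=v_0^\alpha,\qquad\alpha\in I,
\end{equation}
where the force depends on the past of the whole family $\vv=(v^\alpha)_{\alpha\in I}$ and on a parameter $X$. Baradat, Ertzbischoff and Han-Kwan \cite[Theorem 2.1.10]{BEH26} proved that \eqref{eq:sys} is locally well-posed in Sobolev spaces when the force is bounded in a high norm and Lipschitz in a low norm. Their Cauchy theory for Vlasov--Poisson and Vlasov--Navier--Stokes systems rests on this result. See also \cite{Lem26} for the latter system in critical spaces.

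The proof in \cite{BEH26} follows the scheme of Kato and Majda \cite{Kat75,Maj84}, which iterates the linear equation $\partial_t\widehat w+(w\cdot\nabla)\widehat w=F[w]$. It needs the well-posedness of this equation in $H^k$, commutator estimates, and energy inequalities at top order. Continuity in time is then deduced from weak continuity and continuity of the norm, and the blow-up criterion from a tame energy estimate.

\paragraph{Notation and functional spaces.}
The space variable lies in $\Omega=\R^d$ or $\T^d=\R^d/(2\pi\mathbb Z)^d$, the torus having mass one. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, tensors being measured in the Euclidean norm, and $\|\varphi\|_{H^n}=\sum_{\ell\le n}\|D^\ell\varphi\|_2$. The labels form a finite measure space $(I,\mu)$, and families indexed by $\alpha\in I$ are written in bold. For $p\in[1,\infty]$ and an integer $k\ge1$, the spaces $\cL$ and $\cH^{k,p}$ are defined by the norms
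\[
\|\vv\|_{\cL}=\|\vv\|_{L^p_\alpha L^2_x},\qquad
\|\vv\|_{\cH^{k,p}}=\|\vv\|_{\cL}+\|D\vv\|_{L^\infty_\alpha H^{k-1}_x}.
\]
Families are jointly measurable in their variables, and spaces such as $L^\infty([0,T];\cH^{k,p})$ are mixed-norm spaces. The letter $C$ denotes constants depending only on $k$ and $d$.

\subsection{Overview of the proof and structure of the note}\label{sec:overview}

Consider one phase, with datum $g$ and a given force $f$. Fix a time $t$ and label each particle by its position at that time. Its position $Y(s)$ and velocity $W(s)$ at time $s$ satisfy
\begin{equation}\label{eq:idea}
Y(s)=\Id+\int_t^sW(\tau)\dd\tau,\qquad W(s)=g\circ Y(0)+\int_0^sf(\tau)\circ Y(\tau)\dd\tau,
\end{equation}
and the velocity field is $v(t)=W(t)$. No derivative appears here, and no map has to be inverted. By the chain rule, $v$ obeys the same bounds as $g+\int_0^tf$, up to a constant factor, during a time that depends only on the Lipschitz constants of $g$ and $f$. This one fact (Proposition~\ref{prop:one}) replaces all the tools listed above.

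The ingredients are classical. Formula \eqref{eq:idea} is the \emph{method of an additional argument} of Imanaliev and Alekseenko \cite{IA92}, which is used for $C^1$ solutions in \cite{ADP16} and descends from the iteration of Courant and Lax \cite{CL49}. The composition estimate is of Moser's type \cite{Mos66}. Lagrangian proofs of well-posedness in Sobolev spaces go back to Ebin and Marsden \cite{EM70}; see \cite{Inc18} for an Euler--Poisson system. The Eulerian--Lagrangian approach of Constantin \cite{Con01} and Pooley and Robinson \cite{PR16} is particularly close in spirit. Iterating on the force is customary for Vlasov equations \cite{UO78}, and a nonlinear Burgers equation is solved inside an iteration in \cite{DM23}. Our contribution is to run \eqref{eq:idea} in $H^k$ and to draw the whole theorem from it.

The note is organized as follows.
\begin{itemize}
\item Section~\ref{sec:main} contains the assumptions, the statement, and a counterexample to the blow-up alternative as printed in \cite{BEH26}.
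\item Section~\ref{sec:proof} contains the proof.
\item Section~\ref{sec:rho}, which is not needed for the main theorem, recovers the densities.
\end{itemize}

\section{General framework and main result}\label{sec:main}

\subsection{Assumptions}

The setting is that of \cite[Section 2.1]{BEH26}. The parameter $X$ belongs to a metric space $(\mathcal X,\mathsf d)$ equipped with functions $\sN_k:\mathcal X\to\R_+$. We fix $p$ and an integer $k_0\ge1$. For each $t\ge0$ and $X$, the force is a map
\[
\FF[\cdot,X](t):L^1([0,t];\cH^{k_0,p})\longrightarrow\cH^{k_0,p}\cup\{\infty\},
\]
where the point $\infty$ has infinite norm. Thus $\FF[\vv,X](t)$ depends only on $\vv|_{[0,t]}$.

\begin{Def}
An \emph{estimate function} is a map $\cF:\R_+^3\to[0,+\infty]$, non-decreasing in each variable, which is finite and smooth on a relatively open set containing the origin and is infinite elsewhere. One requires $\cF(0,0,P)=0$ whenever this value is finite. It is a \emph{stability estimate function} if also $\cF(t,0,0)=0$ whenever this value is finite.
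\end{Def}

\noindent\textbf{Assumption A1} (Bound in high regularity). For each $k\ge k_0$, there is an estimate function $\cF$ such that, for all $T$, $X$ and $\vv\in L^1([0,T];\cH^{k,p})$,
\[
\int_0^T\|\FF[\vv,X]\|_{\cH^{k,p}}\dd t\le\cF\Big(T,\int_0^T\|\vv\|_{\cH^{k,p}}\dd t,\sN_k(X)\Big).
\]

\noindent\textbf{Assumption A2} (Stability at low regularity). For each $R>0$, there is a stability estimate function $\cG_R$ such that, if $\sup_{[0,T]}\|\vv_i\|_{\cH^{k_0,p}}\le R$ and $\sN_{k_0}(X_i)\le R$ for $i=1,2$, then
\[
\int_0^T\|\FF[\vv_1,X_1]-\FF[\vv_2,X_2]\|_{\cL}\dd t\le\cG_R\Big(T,\int_0^T\|\vv_1-\vv_2\|_{\cL}\dd t,\mathsf d(X_1,X_2)\Big).
\]

\subsection{Notion of solution and statement of the theorem}

From now on, $k$ is an integer with $k\ge k_0$ and $k>1+d/2$, and $\cH=\cH^{k,p}$.

\begin{Def}\label{def:sol}
Let $J$ be a compact interval, $a\in J$, $g\in H^k$ and $f\in L^1(J;L^2)$. A solution of the \emph{one-phase problem}
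\begin{equation}\label{eq:one}
\partial_tv+(v\cdot\nabla)v=f,\qquad v(a)=g,
\end{equation}
is a field $v\in L^\infty(J;H^k)\cap C(J;L^2)$ such that $v(t)=g+\int_a^t(f-(v\cdot\nabla)v)$ for $t\in J$.

A solution of \eqref{eq:sys} on $[0,T]$ is a family $\vv\in L^\infty([0,T];\cH)$ such that, for almost every $\alpha$, the force $F^\alpha[\vv,X]$ is in $L^1([0,T];L^2)$ and $v^\alpha$ solves the corresponding one-phase problem. A solution on $[0,T^\star)$ is a family that is a solution on $[0,T]$ for all $T<T^\star$. It is \emph{maximal} if it is not the restriction of a solution on $[0,T]$ for any $T>T^\star$.
\end{Def}

\begin{Thm}\label{thm:main}
Assume A1 and A2. Let $\vv_0\in\cH$, and let $X$ satisfy $\cF(0,0,\sN_k(X))<\infty$. Then there is $T>0$ such that \eqref{eq:sys} has a unique solution $\vv\in L^\infty([0,T];\cH)$. Moreover, the following hold.
\begin{itemize}
\item \underline{Time regularity}. We have $\vv\in C([0,T];\cL)$, and $v^\alpha\in C([0,T];H^k)$ for almost every $\alpha$.
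\item \underline{Stability}. Let $\vv_1,\vv_2$ be solutions on $[0,T]$ with parameters $X_1,X_2$, and let $R>0$ be a bound for $\sup_{[0,T]}\|\vv_i\|_{\cH}$ and $\sN_{k_0}(X_i)$. Then, for $t\in[0,T]$,
\begin{equation}\label{eq:stab}
\|\vv_1(t)-\vv_2(t)\|_{\cL}\le e^{cRt}\Big(\|\vv_1(0)-\vv_2(0)\|_{\cL}+\cG_R\big(t,2Rt,\mathsf d(X_1,X_2)\big)\Big).
\end{equation}
The constant $c$ depends only on $k$ and $\Omega$, and $c\le1$ for all large $k$.
\item \underline{Blow-up}. There is a non-increasing function $T_{\inf}:\R_+\to(0,\infty)$, depending on $X$, such that a maximal solution satisfies $T^\star\ge T_{\inf}(\|\vv_0\|_{\cH})$. Set
\[
K=\esssup_{\alpha\in I}\int_0^{T^\star}\big(\|Dv^\alpha\|_\infty+\|F^\alpha[\vv,X]\|_{H^k}\big)\dd t.
\]
If $T^\star$ and $K$ are both finite, then $\vv$ extends to a solution in $L^\infty([0,T^\star];\cH)$, and one of the assumptions gives no information beyond $T^\star$:
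\begin{equation}\label{eq:void}
\cF\Big(T^\star,\int_0^{T^\star}\|\vv\|_{\cH}\dd t,\sN_k(X)\Big)=\infty,\quad\text{or}\quad\cG_R(T^\star,0,0)=\infty\ \text{ for some }R.
\end{equation}
In particular, if the estimate functions are finite, then $T^\star=\infty$ or $K=\infty$.
\end{itemize}
\end{Thm}

\subsection{Remarks about the statement}

The theorem in \cite{BEH26} is stated for $k$ larger than some $k_1$, with $c=1$, and Theorem~\ref{thm:main} covers this. There is one real difference. In \cite{BEH26}, the alternative ``$T^\star=\infty$ or $K=\infty$'' is asserted without the exception \eqref{eq:void}. The argument given there bounds $\vv$ in $\cH$ up to $T^\star$, as we do. But the force depends on the whole past, so the equation cannot in general be restarted at $T^\star$, and the unrestricted alternative is false.

\begin{Ex}
Let $\mu(I)=1$, and let $\varphi\ne0$ be a smooth compactly supported vector field. Set $F^\alpha[\vv,X](t)=0$ for $t\le1$, and $F^\alpha[\vv,X](t)=\varphi/(t-1)$ for $t>1$. Then A2 holds with $\cG_R=0$. Assumption A1 holds with $\cF(t,\cdot,\cdot)=0$ for $t<1$ and $\cF(t,\cdot,\cdot)=\infty$ for $t\ge1$.

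The family $\vv=0$ is a solution on $[0,1)$. It has no extension in $L^\infty([0,T];\cH)$ with $T>1$, even in the sense of distributions. Indeed, the bounded function $t\mapsto\int v^\alpha\cdot\varphi\dd x$ would have derivative $\|\varphi\|_2^2/(t-1)+O(1)$ on $(1,T)$. Hence $T^\star=1$ and $K=0$.
\end{Ex}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}

We use three standard facts.
\begin{enumerate}
\item \textbf{Sobolev embedding.} We have $H^k\hookrightarrow C^1_b$. Let $\kappa$ be the best constant in the inequality $\|D\varphi\|_\infty\le\kappa\|D\varphi\|_{H^{k-1}}$, and set $c=\kappa\sqrt d/2$.
\item \textbf{Gagliardo--Nirenberg inequality} \cite{Nir59}. For $0\le j\le n$ and $1\le n\le k-1$,
\begin{equation}\label{eq:GN}
\|D^j\varphi\|_{2n/j}\le C\|\varphi\|_\infty^{1-j/n}\|\varphi\|_{H^n}^{j/n}.
\end{equation}
\item \textbf{Lower semicontinuity.} Bounds on $\|D^j\varphi\|_q$, $1<q\le\infty$, pass to limits in the sense of distributions. By Fatou's lemma, $\|\ww\|_{\cH}\le\liminf\|\ww_n\|_{\cH}$ whenever $w_n^\alpha\to w^\alpha$ in $L^2$ for almost every $\alpha$. In particular, a bound on a solution for almost all times holds for all times.
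\end{enumerate}

The first lemma is the only place where high derivatives are computed.

\begin{Lem}[Composition]\label{lem:comp}
Let $Y=\Id+u$, with $u\in H^k$ and $\|Du\|_\infty\le1/2$. Let $h\in H^{k-1}$ and let $P$ be a polynomial. Then $\|\varphi\circ Y\|_q\le2^{d/q}\|\varphi\|_q$ for $\varphi\in L^q$, and
\[
\|(h\circ Y)P(DY)\|_{H^{k-1}}\le C_P\big(\|h\|_{H^{k-1}}+\|h\|_\infty\|Du\|_{H^{k-1}}\big).
\]
Moreover, $(h\circ Y)P(DY)\to hP(\Id)$ in $H^{k-1}$ as $u\to0$ in $H^k$.
\end{Lem}

\begin{proof}
The map $Y$ is a $C^1$ diffeomorphism of $\Omega$ with $\det DY\ge2^{-d}$, which gives the $L^q$ bound. By the chain and Leibniz rules, a derivative of order $n\le k-1$ of $(h\circ Y)P(DY)$ is a sum of terms
\[
Q(DY)\,(D^{n_0}h\circ Y)\,D^{n_1}Du\cdots D^{n_\ell}Du,\qquad n_0+\dots+n_\ell=n,
\]
with $Q$ a polynomial, $\ell\ge0$, $n_0\ge0$ and $n_1,\dots,n_\ell\ge1$. (These rules apply to weak derivatives because all the terms are in $L^2$, as we now check.) The case $n=0$ is clear. For $n\ge1$, set $\theta=n_0/n$. H\"older's inequality with exponents $2n/n_i$ and \eqref{eq:GN} bound the $L^2$ norm of such a term by
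\[
C_P\,\|h\|_{H^n}^{\theta}\big(\|h\|_\infty\|Du\|_{H^n}\big)^{1-\theta}.
\]
This proves the estimate.

As $u\to0$ in $H^k$, the terms with $n_0<n$ tend to zero by this bound. The other terms are of the form $Q(DY)(D^nh\circ Y)$, and tend to $Q(\Id)D^nh$ in $L^2$. Indeed, $DY\to\Id$ uniformly, and $\varphi\circ Y\to\varphi$ in $L^2$ for $\varphi\in C_c(\Omega)$, hence for all $\varphi\in L^2$ by density.
\end{proof}

Apply the lemma to $D(g\circ Y)=(Dg\circ Y)DY$, for $g\in H^k$. We get a constant $C_0\ge1$ such that
\begin{equation}\label{eq:comp}
\|g\circ Y\|_2\le C_0\|g\|_2,\qquad
\|D(g\circ Y)\|_{H^{k-1}}\le C_0\big(\|Dg\|_{H^{k-1}}+\|Dg\|_\infty\|Du\|_{H^{k-1}}\big),
\end{equation}
and $g\circ Y\to g$ in $H^k$ as $u\to0$ in $H^k$. We set $C_1=2C_0$ and $\eps=1/(4C_0)$.

\begin{Lem}[Stability in $L^2$]\label{lem:L2}
Let $v_1,v_2$ solve \eqref{eq:one} with data $(g_i,f_i)$, and assume that $\|Dv_i(t)\|_{H^{k-1}}\le R$ on $J$. Then
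\[
\|v_1(t)-v_2(t)\|_2\le e^{cR|J|}\Big(\|g_1-g_2\|_2+\int_J\|f_1-f_2\|_2\Big),\qquad t\in J.
\]
In particular, \eqref{eq:one} has at most one solution.
\end{Lem}

\begin{proof}
With $w=v_1-v_2$ and $\bar v=(v_1+v_2)/2$, we have $\partial_tw+(\bar v\cdot\nabla)w+(w\cdot\nabla)\bar v=f_1-f_2$. Hence
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_2^2=\int D\bar v:\Big(\frac{|w|^2}2\Id-w\otimes w\Big)\dd x+\int(f_1-f_2)\cdot w\dd x.
\]
The matrix in parentheses has norm $\sqrt d\,|w|^2/2$, so the first integral is at most $cR\|w\|_2^2$ in absolute value. Gronwall's lemma concludes.
\end{proof}

\subsection{One phase: the uncoupled case}

\begin{Prop}\label{prop:one}
Let $a\in J$, $g\in H^k$ and $f\in L^1(J;H^k)$, and set
\[
\Lambda=\|Dg\|_\infty+\int_J\|Df\|_\infty,\quad
M_0=\|g\|_2+\int_J\|f\|_2,\quad
M=\|Dg\|_{H^{k-1}}+\int_J\|Df\|_{H^{k-1}}.
\]
If $|J|\Lambda\le\eps$, then \eqref{eq:one} has a unique solution $v$. It belongs to $C(J;H^k)$, and for all $t\in J$,
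\begin{equation}\label{eq:bounds}
\|Dv(t)\|_\infty\le2\Lambda,\qquad\|v(t)\|_2\le C_1M_0,\qquad\|Dv(t)\|_{H^{k-1}}\le C_1M.
\end{equation}
\end{Prop}

\begin{proof}
\underline{Step 1}: Construction. Call \emph{trajectory} a $C^1$ curve $\gamma:J\to\R^d$ such that
\[
\dot\gamma(s)=g(\gamma(a))+\int_a^sf(\tau,\gamma(\tau))\dd\tau,\qquad s\in J.
\]
Fix $t\in J$, and iterate from $W_0=0$:
\[
Y_n(s)=\Id+\int_t^sW_n(\tau)\dd\tau,\qquad W_{n+1}(s)=g\circ Y_n(a)+\int_a^sf(\tau)\circ Y_n(\tau)\dd\tau.
\]
At each fixed point $x$, the map $W_n(\cdot,x)\mapsto W_{n+1}(\cdot,x)$ is a contraction of $C(J;\R^d)$, with ratio $|J|\Lambda\le1/4$. Its fixed points are the velocities of the trajectories with $\gamma(t)=x$. So exactly one trajectory passes through $(t,x)$. We denote it by $s\mapsto Y(s;t)(x)$, and its velocity by $W(s;t)(x)=\lim_nW_n(s,x)$.

Set $v(t)=W(t;t)$. Then $v(a)=g$, and by uniqueness every trajectory satisfies $\dot\gamma(s)=v(s,\gamma(s))$ for all $s$. Therefore
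\begin{equation}\label{eq:rep}
v(t)=v(s)\circ Y(s;t)+\int_s^tf(\tau)\circ Y(\tau;t)\dd\tau,\qquad s,t\in J.
\end{equation}

\underline{Step 2}: Bounds. Suppose that $W_n(s)$ satisfies the three bounds \eqref{eq:bounds} for all $s$, as $W_0$ does. Then $\|DY_n-\Id\|_\infty\le2|J|\Lambda\le1/2$ and $\|DY_n-\Id\|_{H^{k-1}}\le|J|C_1M$. By the chain rule and \eqref{eq:comp},
\[
\|DW_{n+1}\|_\infty\le\tfrac32\Lambda,\qquad\|W_{n+1}\|_2\le C_0M_0,\qquad
\|DW_{n+1}\|_{H^{k-1}}\le C_0\big(M+\Lambda|J|C_1M\big)\le C_1M.
\]
By induction and lower semicontinuity, all the $W(s;t)$ satisfy \eqref{eq:bounds}, and so does $v(t)$.

\smallskip
\underline{Step 3}: Continuity in time. Fix $s$ and let $t\to s$ in \eqref{eq:rep}. By Step 2 we have $\|Y(s;t)-\Id\|_{H^k}=O(|t-s|)$, so the first term tends to $v(s)$ in $H^k$ by Lemma~\ref{lem:comp}. By \eqref{eq:comp}, the second term is $O(|\int_s^t\|f\|_{H^k}|)$ in $H^k$. Hence $v\in C(J;H^k)$, and $v$ and $Dv$ are continuous in $(t,x)$.

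\smallskip
\underline{Step 4}: The equation. Let $z(t)=v(t)-\int_a^tf$, and let $\gamma$ be the trajectory through $(t,x)$. By \eqref{eq:rep},
\[
z(t,x)-z(s,x)=v(s,\gamma(s))-v(s,x)+\int_s^t\big(f(\tau,\gamma(\tau))-f(\tau,x)\big)\dd\tau.
\]
As $s\to t$, we have $\gamma(s)=x+(s-t)v(t,x)+o(|s-t|)$, and the integral is $O(|t-s|\,|\int_s^t\|Df\|_\infty|)=o(|t-s|)$. Thus $\partial_tz=-(v\cdot\nabla)v$ everywhere, which gives \eqref{eq:one}. Uniqueness is Lemma~\ref{lem:L2}.
\end{proof}

\subsection{The coupled case}

We now write $\FF[\ww]$ for $\FF[\ww,X]$. The next statement gives both local existence and continuation. A ``solution on $[0,0]$'' is just the initial datum.

\begin{Prop}\label{prop:ext}
Let $\vv$ be a solution on $[0,a]$, with $a\ge0$. Let $r>\sup_{[0,a]}\|\vv\|_{\cH}$ and $m=\int_0^a\|\vv\|_{\cH}$. Assume that $\cF(a,m,\sN_k(X))<\infty$ and that $\cG_R(a,0,0)<\infty$ for all $R$. Then there is $\sigma>0$, depending on $\vv$ only through $(a,m,r)$, such that for each $b\in(a,a+\sigma]$ exactly one solution on $[0,b]$ extends $\vv$.
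\end{Prop}

\begin{proof}
Below, $\ww,\ww_1,\ww_2\in L^\infty([0,b];\cH)$ are equal to $\vv$ on $[0,a]$.

\smallskip
\underline{Step 1}: Consequences of the assumptions. The domain of $\cF$ is open, so there is $\eta>0$ with $A=\cF(a+\eta,m+\eta,\sN_k(X))<\infty$. By A1, for $b\le a+\eta$,
\begin{equation}\label{eq:i}
\int_a^b\|\ww\|_{\cH}\le\eta\quad\Longrightarrow\quad\int_a^b\|\FF[\ww]\|_{\cH}\le A.
\end{equation}
Set $R=C_1(r+A)$ and $R'=\max(R,\sN_{k_0}(X))$. For some $\sigma_0\in(0,\eta]$, the function $s\mapsto\cG_{R'}(a+\sigma_0,s,0)$ is smooth on $[0,2R\sigma_0]$ and vanishes at $0$. It is thus bounded by $Ls$ for some $L$. By A2, for $b\le a+\sigma_0$,
\begin{equation}\label{eq:ii}
\sup_{[0,b]}\|\ww_i\|_{\cH}\le R\ \ (i=1,2)\quad\Longrightarrow\quad\int_a^b\|\FF[\ww_1]-\FF[\ww_2]\|_{\cL}\le L\int_a^b\|\ww_1-\ww_2\|_{\cL}.
\end{equation}
Choose $\sigma\in(0,\sigma_0]$ such that $\sigma\kappa(r+A)\le\eps$, $\sigma R<\eta$ and $L\sigma e^{cR\sigma}\le1/2$. Let $b\le a+\sigma$.

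\smallskip
\underline{Step 2}: Fixed-point procedure. Let $\cK$ be the set of families $\ff$ on $[a,b]$ with $\int_a^b\|\ff\|_{\cH}\le A$. By lower semicontinuity and Fatou's lemma, it is closed in the Banach space $L^1([a,b];\cL)$.

For $\ff\in\cK$, Proposition~\ref{prop:one} applies to the data $(v^\alpha(a),f^\alpha)$ for almost every $\alpha$, since $\Lambda\le\kappa(r+A)$. Let $\ww_{\ff}$ be the resulting extension of $\vv$ to $[0,b]$. It is measurable in $\alpha$, because solutions depend continuously on their data (Lemma~\ref{lem:L2}). Taking norms in $\alpha$ in \eqref{eq:bounds} and in Lemma~\ref{lem:L2}, we get
\[
\sup_{[0,b]}\|\ww_{\ff}\|_{\cH}\le R,\qquad
\sup_{[0,b]}\|\ww_{\ff_1}-\ww_{\ff_2}\|_{\cL}\le e^{cR\sigma}\int_a^b\|\ff_1-\ff_2\|_{\cL}.
\]
By \eqref{eq:i} and \eqref{eq:ii}, the map $\ff\mapsto\FF[\ww_{\ff}]|_{[a,b]}$ sends $\cK$ into itself and is a contraction. Its fixed point $\ff$ gives a solution $\ww_{\ff}$.

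\smallskip
\underline{Step 3}: Uniqueness. Let $\ww$ be any solution on $[0,b]$ extending $\vv$. Let $t$ be the largest time in $[a,b]$ such that $\int_a^t\|\ww\|_{\cH}\le\eta$. By \eqref{eq:i}, the family $\ff=\mathbf 1_{[a,t]}\FF[\ww]$ is in $\cK$. By Lemma~\ref{lem:L2}, $\ww=\ww_{\ff}$ on $[a,t]$, so that $\int_a^t\|\ww\|_{\cH}\le\sigma R<\eta$. Hence $t=b$, and $\ff$ is the fixed point.
\end{proof}

\subsection{Conclusion}

\paragraph{Existence, uniqueness and time of existence.}
Proposition~\ref{prop:ext} applies with $a=m=0$. It gives a time $\sigma(r)>0$ such that, if $\|\vv_0\|_{\cH}<r$, there is a unique solution on $[0,T]$ for every $T\le\sigma(r)$. A solution on $[0,T^\star)$ with $T^\star<\sigma(r)$ is therefore not maximal. We can take $T_{\inf}(s)=\sup_{r>s}\min(1,\sigma(r))$.

\paragraph{Time regularity.}
Almost every phase is given by Proposition~\ref{prop:one}, and thus lies in $C([0,T];H^k)$. By the equation, $\|\vv(t)-\vv(s)\|_{\cL}\le\int_s^t(\kappa\|\vv\|_{\cH}^2+\|\FF[\vv]\|_{\cL})$ for $s\le t$. The integrand is integrable by \eqref{eq:i}, so $\vv\in C([0,T];\cL)$.

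\paragraph{Stability.}
Apply Lemma~\ref{lem:L2} to each phase on $[0,t]$ and take the $L^p_\alpha$ norm. Then use A2 together with $\int_0^t\|\vv_1-\vv_2\|_{\cL}\le2Rt$. This is \eqref{eq:stab}.

To estimate $c$, let $\omega(\xi)=\sum_{\ell<k}|\xi|^\ell$. By Fourier inversion and the Cauchy--Schwarz inequality, $\kappa^2$ is at most $\sum_{\xi\ne0}\omega(\xi)^{-2}$ on $\T^d$, and at most $(2\pi)^{-d}\int\omega^{-2}$ on $\R^d$. Now $\omega\ge1$, and $\omega(\xi)$ increases to $\infty$ with $k$ when $|\xi|\ge1$. By dominated convergence, $\limsup_{k\to\infty}c^2\le d\pi^{-d}/4<1$.

\paragraph{Blow-up criterion.}
Assume that $T^\star$ and $K$ are finite, and fix an integer $N\ge1$ with $N\eps\ge3K(1+\kappa T^\star)$. For almost every $\alpha$, write $v=v^\alpha$ and $f=F^\alpha[\vv]$. We can cut $[0,T^\star]$ into at most $N$ intervals $J$ such that
\[
\int_J\big(\|Dv\|_\infty+\kappa K\big)\dd t\le\eps/3.
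\]
On such an interval, set $\Lambda(a)=\|Dv(a)\|_\infty+\int_J\|Df\|_\infty\le\|Dv(a)\|_\infty+\kappa K$. By averaging, some $a\in J$ with $a<T^\star$ satisfies $|J|\Lambda(a)\le\eps/3$. We apply Proposition~\ref{prop:one} from this time. By uniqueness, $v$ coincides with the resulting solution, which is defined on the whole closed interval $J$, and $\|Dv\|_\infty\le2\Lambda(a)$ there.

In particular, the left endpoint $a'$ of $J$ satisfies $\Lambda(a')\le3\Lambda(a)$, so that Proposition~\ref{prop:one} also applies from $a'$. Chaining \eqref{eq:bounds} over the intervals gives, for $t\le T^\star$,
\[
\|v^\alpha(t)\|_2\le C_1^N\big(\|v_0^\alpha\|_2+K\big),\qquad
\|Dv^\alpha(t)\|_{H^{k-1}}\le C_1^N\big(\|Dv_0^\alpha\|_{H^{k-1}}+K\big).
\]
Since $N$ does not depend on $\alpha$ and $\mu$ is finite, $\vv$ is a solution in $L^\infty([0,T^\star];\cH)$. If \eqref{eq:void} failed, Proposition~\ref{prop:ext} with $a=T^\star$ would extend it further, contrary to maximality. This completes the proof of Theorem~\ref{thm:main}.\qed

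\section{Consequences for density--velocity formulations}\label{sec:rho}

The same tools give the version with densities, \cite[Theorem 2.3.3]{BEH26}, which is the precise form of \cite[Theorem 1.2.1]{BEH26}. The system is now
\begin{equation}\label{eq:rho}
\partial_t\rho^\alpha+\Div(\rho^\alpha v^\alpha)=0,\qquad
\partial_tv^\alpha+(v^\alpha\cdot\nabla)v^\alpha=\widetilde F^\alpha[\vv,\rr,X].
\end{equation}
Let $E=H^{k-1}\cap\dot H^{-1}$, where $\|\rho\|_{\dot H^{-1}}$ is the supremum of $\int\rho\varphi$ over test functions with $\|D\varphi\|_2\le1$. On the torus the test functions have zero mean, so that $E=H^{k-1}$. The estimate functions receive additional arguments.
\begin{itemize}
\item \textbf{Assumption B1} is A1 for $\widetilde\FF$, where $\cF$ also depends on the norms of $\rr$ in $L^\infty_{t,\alpha}H^{k-1}$ and $L^\infty_{t,\alpha}\dot H^{-1}$. As the data may have any size, $\cF$ is understood to be finite when its first two arguments vanish.
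\item \textbf{Assumption B2} is A2 for $\widetilde\FF$, where $R$ also bounds $\|\rr_i\|_{L^\infty_{t,\alpha}H^{k_0-1}}$, and $\cG_R$ also depends on $\|\rr_1-\rr_2\|_{L^\infty_tL^p_\alpha\dot H^{-1}}$. One requires $\cG_R(t,0,0,0)=0$ whenever this value is finite.
\end{itemize}

\begin{Thm}\label{thm:rho}
Assume B1 and B2, and let $(\rr_0,\vv_0)\in L^\infty_\alpha E\times\cH$. There is $T>0$ such that \eqref{eq:rho} has a unique solution in $L^\infty([0,T];L^\infty_\alpha E\times\cH)$ with these data. Moreover, $\vv\in C([0,T];\cL)$, and $\rr$ and $D\vv$ belong to $C([0,T];L^q_\alpha H^{k-1})$ for all $q\in[1,\infty)$.
\end{Thm}

For $w\in L^1([0,T];H^k)$, let $Y(s;t)$ be the flow of $w$ from time $t$ to time $s$. The solution of the continuity equation with field $w$ and datum $\rho_0\in E$ is the push-forward $\rho[w](t)$ of $\rho_0$ by $Y(t;0)$. It is unique because $w$ is Lipschitz in space. Set $\eta_0=1/(3\kappa C_0)$.

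\begin{Lem}\label{lem:rho}
For fields $w,w_1,w_2$ with $\int_0^T\|Dw\|_{H^{k-1}}\le\eta_0$, and likewise for $w_1,w_2$, we have $\rho[w]\in C([0,T];H^{k-1})$ and
\[
\|\rho[w](t)\|_E\le C\|\rho_0\|_E,\qquad
\|\rho[w_1](t)-\rho[w_2](t)\|_{\dot H^{-1}}\le C\|\rho_0\|_\infty\int_0^T\|w_1-w_2\|_2.
\]
\end{Lem}

\begin{proof}
The flow is the pointwise limit of the iterates $Y_0=\Id$, $Y_{n+1}(s)=\Id+\int_t^sw(\tau)\circ Y_n(\tau)\dd\tau$. By \eqref{eq:comp} and the choice of $\eta_0$, they all satisfy $\kappa\|DY_n-\Id\|_{H^{k-1}}\le1/2$. So the flow satisfies this bound too, and $\|Y(s;t)-\Id\|_{H^k}\le C|\int_t^s\|w\|_{H^k}|$. Writing $\rho=\rho[w]$, we have
\[
\rho(t)=\big(\rho(s)\circ Y(s;t)\big)\det DY(s;t).
\]
Lemma~\ref{lem:comp} with $P=\det$ gives the $H^{k-1}$ bound and the continuity in time. On $\R^d$, the $\dot H^{-1}$ bound follows from $\int\rho(t)\varphi=\int\rho_0\,\varphi\circ Y(t;0)$ and $\|D(\varphi\circ Y)\|_2\le C\|D\varphi\|_2$.

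For the difference we interpolate between the two flows $Z_i(t)=Y_i(t;0)$, in the spirit of \cite{Loe06}. The $L^2$ bound of Lemma~\ref{lem:comp} applies to their convex combinations. By the mean value formula,
\[
\Big|\int\big(\rho[w_1](t)-\rho[w_2](t)\big)\varphi\Big|\le\|\rho_0\|_\infty\|\varphi\circ Z_1(t)-\varphi\circ Z_2(t)\|_1\le C\|\rho_0\|_\infty\|D\varphi\|_2\|Z_1(t)-Z_2(t)\|_2.
\]
Finally, $\|Z_1(t)-Z_2(t)\|_2\le\int_0^t\big(\|Dw_1\|_\infty\|Z_1-Z_2\|_2+C\|w_1-w_2\|_2\big)$. The first term is absorbed, since $\int_0^T\|Dw_1\|_\infty\le1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
System \eqref{eq:rho} is equivalent to \eqref{eq:sys} with $\FF[\ww]=\widetilde\FF[\ww,\rr[\ww],X]$. Take $a=0$. By Lemma~\ref{lem:rho}, Assumption B1 gives \eqref{eq:i} for some $\eta\le\eta_0$, and Assumption B2 gives \eqref{eq:ii} for some $\sigma_0\le\min(\eta,\eta_0/R)$. Steps 2 and 3 in the proof of Proposition~\ref{prop:ext} use no other estimate on the force, so existence and uniqueness follow. The continuity in $\cL$ is obtained as before. For almost every $\alpha$, the fields $\rho^\alpha$ and $Dv^\alpha$ are continuous in time with values in $H^{k-1}$, with bounds independent of $\alpha$. Dominated convergence gives the continuity in $L^q_\alpha H^{k-1}$.
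\end{proof}

\begin{thebibliography}{BEH26}

\bibitem[ADP16]{ADP16} S.~N. Alexeenko, M.~V. Dontsova and D.~E. Pelinovsky. Global solutions to the shallow-water system. arXiv:1603.04680, 2016.

\bibitem[BEH26]{BEH26} A. Baradat, L. Ertzbischoff and D. Han-Kwan. Multiphasic formulation of Vlasov equations and applications. arXiv:2609.12659, 2026.

\bibitem[CL49]{CL49} R. Courant and P. Lax. On nonlinear partial differential equations with two independent variables. \emph{Comm. Pure Appl. Math.}, 2:255--273, 1949.

\bibitem[Con01]{Con01} P. Constantin. An Eulerian--Lagrangian approach for incompressible fluids: local theory. \emph{J. Amer. Math. Soc.}, 14:263--278, 2001.

\bibitem[DM23]{DM23} R. Danchin and P.~B. Mucha. The compressible Euler system with nonlocal pressure: global existence and relaxation. arXiv:2312.07099, 2023.

\bibitem[EM70]{EM70} D.~G. Ebin and J. Marsden. Groups of diffeomorphisms and the motion of an incompressible fluid. \emph{Ann. of Math.}, 92:102--163, 1970.

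\bibitem[Gre96]{Gre96} E. Grenier. Oscillations in quasineutral plasmas. \emph{Comm. Partial Differential Equations}, 21:363--394, 1996.

\bibitem[IA92]{IA92} M. Imanaliev and S.~N. Alekseenko. On the theory of nonlinear integro-partial differential equations of Whitham type. \emph{Dokl. Akad. Nauk}, 323:410--414, 1992.

\bibitem[Inc18]{Inc18} H. Inci. On the regularity of the solution map of the Euler--Poisson system. arXiv:1806.04439, 2018.

\bibitem[Kat75]{Kat75} T. Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Rational Mech. Anal.}, 58:181--205, 1975.

\bibitem[Lem26]{Lem26} V. Lemari\'e. Multiphase formulation of the Vlasov--Navier--Stokes equations. arXiv:2606.30022, 2026.

\bibitem[Loe06]{Loe06} G. Loeper. Uniqueness of the solution to the Vlasov--Poisson system with bounded density. \emph{J. Math. Pures Appl.}, 86:68--79, 2006.

\bibitem[Maj84]{Maj84} A. Majda. \emph{Compressible fluid flow and systems of conservation laws in several space variables}. Springer, 1984.

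\bibitem[Mos66]{Mos66} J. Moser. A rapidly convergent iteration method and non-linear partial differential equations, I. \emph{Ann. Scuola Norm. Sup. Pisa}, 20:265--315, 1966.

\bibitem[Nir59]{Nir59} L. Nirenberg. On elliptic partial differential equations. \emph{Ann. Scuola Norm. Sup. Pisa}, 13:115--162, 1959.

\bibitem[PR16]{PR16} B.~C. Pooley and J.~C. Robinson. An Eulerian--Lagrangian form for the Euler equations in Sobolev spaces. \emph{J. Math. Fluid Mech.}, 18:783--794, 2016.

\bibitem[UO78]{UO78} S. Ukai and T. Okabe. On classical solutions in the large in time of two-dimensional Vlasov's equation. \emph{Osaka J. Math.}, 15:245--261, 1978.

\bibitem[Zak80]{Zak80} V.~E. Zakharov. Benney equations and quasiclassical approximation in the method of the inverse problem. \emph{Funct. Anal. Appl.}, 14:89--98, 1980.

\end{thebibliography}

\end{document}
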